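\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Rem}{\mathcal R}
\newcommand{\F}{\mathfrak F}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\X}{\mathbf X}
\newcommand{\mW}{\mathscr W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the existence of spectral shift functions\\ of all orders for relatively bounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
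Let $H$ be self-adjoint and let $V$ be symmetric, with $V(H-i)^{-p}\in\Sc^{n/p}$ for $p=1,\ldots,n$. Chattopadhyay, van Nuland and Pradhan proved that such a pair has a spectral shift function $\eta_k$ of every order $k$. We give a short, self-contained proof of their theorem, with slightly better weights. It uses neither the theory of multiple operator integrals nor the Potapov--Skripka--Sukochev estimate. The function $\eta_1$ comes from Duhamel's formula and a rank-one computation. For $k\geq2$, we bound the trace of the Taylor remainder of $f(H+V)$ by a weighted $L^2$-norm of $f^{(k)}$, and obtain $\eta_k$ from the Riesz representation theorem.
\end{abstract}

\section{Introduction}

Spectral shift functions express the error in the Taylor approximation of an operator function as an ordinary integral. Let $H$ be self-adjoint in a separable Hilbert space, and let $V$ be a symmetric operator with $\dom V\supseteq\dom H$ and
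\begin{equation}\label{eq:ab}
\|V\psi\|\leq a\|H\psi\|+b\|\psi\|\qquad(\psi\in\dom H)
\end{equation}
for some $a\in[0,1)$ and $b\geq0$. The operators $H+tV$, $|t|\leq 1$, are self-adjoint by the Kato--Rellich theorem, and we consider the remainder
$$\Rem_k(f):=f(H+V)-\sum_{m=0}^{k-1}\frac1{m!}\frac{d^m}{dt^m}f(H+tV)\Big|_{t=0}.$$
A spectral shift function of order $k$ is a locally integrable function $\eta_k$ such that
\begin{equation}\label{eq:trace}
\Tr\Rem_k(f)=\int_\R f^{(k)}(x)\,\eta_k(x)\,dx
\end{equation}
for all sufficiently regular $f$. Proving such a formula means answering three questions.
\begin{enumerate}[label=Q\arabic*.]
\item Do the derivatives in $\Rem_k(f)$ exist?
\item Is $\Rem_k(f)$ of trace class?
\item Is its trace represented by a function, and not merely by a distribution?
\end{enumerate}
The main theorem of Chattopadhyay, van Nuland and Pradhan \cite{CvNP} answers all three, for every $k$, under one summability assumption. We prove it in the following form. The class $\F_n^k$ is given in Definition \ref{def:F}, and contains the class $\Q_n^k(\R)$ used in \cite{CvNP}.

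\begin{thm}\label{thm:main}
Let $n\in\N$, let $H$ and $V$ be as above, and assume that
\begin{equation}\label{eq:alpha}
\alpha:=\max_{1\leq p\leq n}\|V(H-i)^{-p}\|_{n/p}<\infty .
\end{equation}
For each $k\in\N$ there is a real-valued $\eta_k\in L^1_{\rm loc}(\R)$ such that, for all $f\in\F_n^k$, the derivatives in $\Rem_k(f)$ exist in operator norm, $\Rem_k(f)$ is of trace class, and \eqref{eq:trace} holds. Formula \eqref{eq:trace} determines $\eta_k$ up to a polynomial of degree less than $k$, and the $\eta_k$ can be chosen so that
\begin{align}
\int_\R\frac{|\eta_1(x)|}{(1+|x|)^{n}}\,dx&\leq 2^n\,\frac{1+b}{1-a}\,\max\{\alpha,\alpha^n\},\label{eq:bound1}\\
\int_\R\frac{|\eta_k(x)|}{(1+|x|)^{n+k}}\,dx&\leq C_{n,k}\,\frac{1+b}{1-a}\,\max\{\alpha,\alpha^{k\vee n}\},\label{eq:boundk}
\end{align}
and $(1+|x|)^{1-n-k}\eta_k\in L^2(\R)$ for $k\geq2$. Here $k\vee n=\max\{k,n\}$.
\end{thm}

This contains \cite[Theorems 36 and 39]{CvNP}. There, the exponents of the weights in \eqref{eq:bound1} and \eqref{eq:boundk} are $n+\epsilon$ and $n+k+\epsilon$ with $\epsilon>0$, and square integrability is not asserted.

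\paragraph{Earlier work}
For $V\in\Sc^k$, the function $\eta_k$ was constructed by Krein \cite{Krein} for $k=1$, by Koplienko \cite{Koplienko} for $k=2$, and by Potapov, Skripka and Sukochev \cite{PSS} for $k\geq3$. The last paper rests on a deep estimate of multiple operator integrals by $\|f^{(k)}\|_\infty$. Van Nuland and Skripka \cite{vNS22} used that estimate to obtain $\eta_n$ for bounded $V$ with $V(H-i)^{-1}\in\Sc^n$.

The proof in \cite{CvNP} first extends multiple operator integrals, with their change-of-variables and perturbation identities, to relatively bounded arguments. It obtains $\eta_1$ as a limit, modulo constants, of Krein's functions. It then represents the trace of the $m$-th Taylor coefficient by a measure acting on $f^{(m)}$, using the estimate of \cite{PSS} and lemmas from \cite{vNS23,vNvS}, and finishes by induction on $k$. We know of no other proof. In their recent study of the sign of $\eta_k$, Pradhan and Skripka \cite{PS} take existence from \cite{CvNP} and supplement its limit argument.

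\paragraph{The idea of the proof}
Under \eqref{eq:alpha}, the difference $f(H+V)-f(H)$ and the Taylor coefficients of orders $1,\ldots,k-1$ are each of trace class, so no cancellation between them is needed. For $k\geq2$ all these terms have order less than $k$, whereas \eqref{eq:trace} allows $k$ derivatives of $f$. There is thus a whole derivative to spare, and a sharp estimate such as that of \cite{PSS} is unnecessary. A Fourier series, the product rule and the Cauchy--Schwarz inequality give
$$|\Tr\Rem_k(f)|\leq C\,\big\|(x-i)^{n+k-1}f^{(k)}\big\|_{L^2},$$
and a bounded functional on $L^2$ is automatically given by a function. Only for $k=1$ does Q3 need a separate argument. There we observe that the singular part of the representing measure is additive in the perturbation, vanishes in rank one, and is small for small perturbations. Hence it is zero.

Several ingredients are borrowed, although we prove them all. Lemma \ref{lem:stable}, the spectral truncation of $V$, and the passage from $f$ to $(x-i)^nf$ are adapted from \cite[Section 5.1]{CvNP}. Lemma \ref{lem:BS} is a version of the Birman--Solomyak formula \cite{BS}; see \cite{Simon98,AS,APZ} for this route to $\eta_1$ under other hypotheses. Reduction to rank one and the use of the Cayley transform in trace formulas go back to Krein \cite{Krein,Krein62}. Trading an extra derivative for a square integrable density is, to our knowledge, due to Dostani\'c \cite{Dostanic}, for Schatten class perturbations. The point here is that under \eqref{eq:alpha} this trade costs nothing, and that Cayley transforms at dyadic scales produce the required weight.

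\paragraph{Layout of the article}
Section \ref{sec:prel} fixes notation and proves a resolvent estimate. Section \ref{sec:diff} estimates the Taylor coefficients, and Section \ref{sec:ssf} constructs the functions $\eta_k$. The appendix is not used for Theorem \ref{thm:main}. It gives a short proof of the results of \cite{CvNP} on differentiability and Taylor series, in which no summability is assumed.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notations and conventions}
Put $u(x):=x-i$. The Schatten class $\Sc^p$ has norm $\|\cdot\|_p$, and $\Sc^\infty$ stands for the compact operators. Fourier transforms are normalised by $g(x)=\int\hat g(y)e^{ixy}\,dy$. The symbol $\lesssim$ hides a constant depending only on $n$ and $k$. Besides H\"older's inequality for Schatten norms, we use the following textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:ideal} If $Y\in\Sc^p$, $1\leq p\leq\infty$, and $A_j\to A$, $B_j^*\to B^*$ strongly, then $A_jYB_j\to AYB$ in $\Sc^p$. (Approximate $Y$ by operators of finite rank.)
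\item\label{F:cyc} If $Y,Z$ are bounded and $YZ,ZY\in\Sc^1$, then $\Tr YZ=\Tr ZY$ \cite[Chapter 3]{Simon}.
\item\label{F:src} If $G_j,G$ are self-adjoint, $\dom G\subseteq\dom G_j$, and $G_j\psi\to G\psi$ for all $\psi\in\dom G$, then $h(G_j)\to h(G)$ strongly for every bounded continuous $h$ \cite[Section VIII.7]{RS}.
\item\label{F:FT} If $g\in C^1(\R)$ and $g,g'\in L^2(\R)$, then $\hat g\in L^1(\R)$. (Use Plancherel and Cauchy--Schwarz.)
\end{enumerate}

\subsection{Function spaces}

\begin{defn}\label{def:F}
For $n,k\in\N$, the class $\F_n^k$ consists of the $f\in C^k(\R)$ such that $fu^{2n}$ is bounded and $f^{(l)}u^{n+l+1}\in C_0(\R)$ for $1\leq l\leq k$. If $k=1$, we also require $\widehat{f'u^n}\in L^1(\R)$.
\end{defn}

The class $\Q_n^k(\R)$ of \cite{CvNP} consists of the $f\in\F_n^k$ for which $f^{(k)}u^{k\vee n}$ has an integrable Fourier transform. Applying \ref{F:FT} to $f'u^n$ shows that $C_c^\infty(\R)\subseteq\F_n^k\subseteq\F_n^1$.

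\subsection{Relative boundedness}

Until the end of Section \ref{sec:ssf}, $n$, $H$ and $V$ are as in Theorem \ref{thm:main}. Put $R:=(H-i)^{-1}$, and let $\X$ be the real normed space of symmetric operators $W$ on $\dom H$ with
$$\|W\|_\X:=\max_{1\leq p\leq n}\|WR^p\|_{n/p}<\infty.$$
We regard $V$ as an element of $\X$, of norm $\alpha$.

If $A\in\X$, then $AR$ is compact, so $A$ has $H$-bound zero and $H+A$ is self-adjoint on $\dom H$ \cite[Lemma 6.22 and Theorem 6.4]{Teschl}. Hence $1+AR=(H+A-i)R$ is invertible, and
$$R_A:=(H+A-i)^{-1}=R(1+AR)^{-1}.$$
The function $\kappa(A):=\max\{1,\|(1+AR)^{-1}\|\}$ is continuous on $\X$. For $t\in[0,1]$, \eqref{eq:ab} gives $(1-a)\|V\psi\|\leq a\|(H+tV)\psi\|+b\|\psi\|$. Since $(1+tVR)^{-1}=1-tVR_{tV}$, it follows that
\begin{equation}\label{eq:kappa}
\kappa(tV)\leq1+\frac{a+b}{1-a}=\frac{1+b}{1-a}\qquad(0\leq t\leq 1).
\end{equation}
For $A,W\in\X$, $G=H+A$ and $z\notin\R$, we identify $(G-z)^{-n}W$ with its bounded extension
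\begin{equation}\label{eq:adjoint}
\big(W(G-\bar z)^{-n}\big)^*=\big((G-\bar z)(G-z)^{-1}\big)^n\,\big(W(G-z)^{-n}\big)^*.
\end{equation}
The first factor on the right is unitary, so this operator has the same trace norm as $W(G-z)^{-n}$.

\begin{lem}\label{lem:stable}
For $A,W\in\X$ and $1\leq p\leq n$,
\begin{equation}\label{eq:stable}
\|WR_A^p\|_{n/p}\leq2\kappa(A)\,(1+\|A\|_\X)^{p-1}\,\|W\|_\X.
\end{equation}
Moreover, $A\mapsto WR_A^n$ and $A\mapsto R_A^nW$ are continuous from $\X$ to $\Sc^1$.
\end{lem}

\begin{proof}
For $A,B\in\X$, the resolvent identity and a telescoping sum give
\begin{equation}\label{eq:tele}
R_A^p-R_B^p=-\sum_{l=1}^pR_A^l(A-B)R_B^{p+1-l}.
\end{equation}
Put $x_p:=\|WR_A^p\|_{n/p}$, $M:=\kappa(A)\|W\|_\X$ and $\beta:=\|A\|_\X$. Then $x_1\leq M$. For $p\geq2$, take $B=0$ in \eqref{eq:tele} and multiply by $W$ on the left. By H\"older's inequality and $\|R_A\|\leq1$, the $l$-th summand has $\Sc^{n/p}$-norm at most $\beta x_1$ if $l=1$, and at most $\beta x_{l-1}$ if $l\geq2$. Thus
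$$x_p\leq M+\beta(2x_1+x_2+\cdots+x_{p-1}),$$
and $x_p\leq2M(1+\beta)^{p-1}$ follows by induction.

Next, \eqref{eq:tele} and H\"older's inequality yield
$$\|WR_A^n-WR_B^n\|_1\leq\sum_{l=1}^n\|WR_A^l\|_{n/l}\,\|(A-B)R_B^{n+1-l}\|_{n/(n+1-l)},$$
which tends to $0$ as $A\to B$, by \eqref{eq:stable}. Continuity of $R_A^nW$ follows from \eqref{eq:adjoint}.
\end{proof}

\section{Operator differentiation}\label{sec:diff}

In this section $k\geq2$ and $H_t:=H+tV$ for $t\in\R$. We begin with compactly supported functions, which we expand in powers of a Cayley transform adapted to the size of the support.

\begin{lem}\label{lem:local}
Let $L\geq1$, let $f\in C^k(\R)$ be supported in $[-L,L]$, and put $M:=L^{k-1/2}\|f^{(k)}\|_{L^2}$. Then $t\mapsto f(H_t)$ is of class $C^{k-1}$ in operator norm, and for $1\leq m<k$,
$$\Big\|\frac{d^m}{dt^m}f(H_t)\Big\|\lesssim\kappa(tV)^m\alpha^mM,\qquad
\Big\|\frac{d^m}{dt^m}f(H_t)\Big|_{t=0}\Big\|_1\lesssim L^{n-1}\alpha^mM.$$
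\end{lem}

\begin{proof}
\emph{Expansion.} Define a $C^k$-function $\varphi$ on the unit circle by $\varphi(1):=0$ and
$$\varphi\Big(\frac{x+i}{x-i}\Big):=f(Lx)\,(x-i)^{kn}\qquad(x\in\R).$$
The function $x\mapsto f(Lx)$ is supported in $[-1,1]$ and its $k$-th derivative has $L^2$-norm $M$. Its derivatives of orders $0,\ldots,k$ therefore have $L^2$-norm $\lesssim M$, and so do those of $\varphi$. By Cauchy--Schwarz and Parseval, the Fourier coefficients $c_j$ of $\varphi$ satisfy
\begin{equation}\label{eq:cj}
\sum_{j\in\Z}(1+|j|)^{k-1}|c_j|\lesssim\Big(\sum_{j\in\Z}(1+|j|)^{2k}|c_j|^2\Big)^{1/2}\lesssim M.
\end{equation}
Consider the following bounded operators, which depend on $t$:
$$\rho:=L(H_t-iL)^{-1},\qquad U:=1+2i\rho=(H_t+iL)(H_t-iL)^{-1},\qquad K:=V(H_t-iL)^{-1}.$$
Here $\rho$ is a contraction, $U$ is a unitary commuting with $\rho$, and $\|K\|\leq\|VR_{tV}\|\leq\kappa(tV)\alpha$ because $|x-i|\leq|x-iL|$. By the functional calculus,
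\begin{equation}\label{eq:series}
f(H_t)=\sum_{j\in\Z}c_j\,U^j\rho^{kn}.
\end{equation}

\emph{Differentiation.} By the resolvent identity, these operators are norm differentiable in $t$, with
$$\rho'=-\rho K,\qquad K'=-K^2,\qquad U'=-2i\rho K,\qquad (U^{-1})'=2iU^{-1}\rho KU^{-1}.$$
So the derivative of a word of length $\ell$ in the letters $\rho,K,U,U^{-1}$ is a combination of $\ell$ words of length at most $\ell+3$, with coefficients of modulus at most $2$. Each new word has exactly one more letter $K$, and no fewer letters $\rho$.

Consequently, the $m$-th derivative of $U^j\rho^{kn}$ is a combination of words with exactly $m$ letters $K$ and at least $kn$ letters $\rho$. The moduli of the coefficients add up to at most
$$2^m(|j|+kn+3m)^m\lesssim(1+|j|)^{k-1},$$
and each word has norm at most $\|K\|^m$. By \eqref{eq:cj}, the termwise derivatives of \eqref{eq:series} up to order $k-1$ converge locally uniformly in $t$. This proves differentiability and the first estimate.

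\emph{Trace norm.} Let $t=0$ and take one of these words. Its letters $K$ cut it into $m+1\leq k$ possibly empty blocks of commuting letters, and some block contains at least $n$ letters $\rho$. After reordering that block, the word contains $K\rho^n$ or $\rho^nK$ as a factor. By \eqref{eq:adjoint} and $\|(H-iL)^{-1}\|\leq L^{-1}$, both of these have trace norm at most
$$L^{n-1}\|V(H-iL)^{-n}\|_1\leq L^{n-1}\|VR^n\|_1\leq L^{n-1}\alpha.$$
The other $m-1$ letters $K$ have norm at most $\alpha$, so the word has trace norm at most $L^{n-1}\alpha^m$. Summing with \eqref{eq:cj} gives the second estimate.
\end{proof}

For $f\in\F_n^k$, put
$$N(f):=\|f^{(k)}u^{n+k-1}\|_{L^2}<\infty.$$
This norm controls the lower derivatives:
\begin{equation}\label{eq:pointwise}
|f^{(l)}(x)|\lesssim N(f)\,|u(x)|^{1/2-n-l}\qquad(0\leq l<k).
\end{equation}
Indeed, $f^{(l)}$ vanishes at infinity, so $|f^{(l)}(x)|\leq\int_{|y|\geq|x|}|f^{(l+1)}(y)|\,dy$. Cauchy--Schwarz gives \eqref{eq:pointwise} for $l=k-1$, and repeated integration gives the other cases.

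\begin{prop}\label{prop:coeff}
For $f\in\F_n^k$, the map $t\mapsto f(H_t)$ is of class $C^{k-1}$ in operator norm, and
$$\Big\|\frac{d^m}{dt^m}f(H_t)\Big|_{t=0}\Big\|_1\lesssim\alpha^mN(f)\qquad(1\leq m<k).$$
\end{prop}

\begin{proof}
Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\chi_1:=\chi$ and $\chi_L(x):=\chi(x/L)-\chi(2x/L)$ for $L=2,4,8,\ldots$. Then $f=\sum_Lf\chi_L$ uniformly on $\R$. The support of $\chi_L$ lies in $[-L,L]$, and on it we have $|u|\geq L/4$ and $|\chi_L^{(r)}|\lesssim L^{-r}$ for $r\leq k$. The Leibniz rule and \eqref{eq:pointwise} give
$$\|(f\chi_L)^{(k)}\|_{L^2}\lesssim\Big(L^{1-n-k}+\sum_{l=0}^{k-1}L^{1/2}\cdot L^{1/2-n-l}\cdot L^{l-k}\Big)N(f)\lesssim L^{1-n-k}N(f).$$
Lemma \ref{lem:local} thus applies to $f\chi_L$ with $M\leq L^{n-1}M\lesssim L^{-1/2}N(f)$, which is summable over $L=1,2,4,\ldots$. The first estimate of the lemma allows us to differentiate $\sum_L(f\chi_L)(H_t)$ termwise, and the second gives the stated bound.
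\end{proof}

\section{Spectral shift functions}\label{sec:ssf}

\subsection{The Krein spectral shift function}

Given $A,W\in\X$, write $G_t:=H+A+tW$ and $S_t:=(G_t-i)^{-1}$. If $hu^n\in C_0(\R)$, then
$$Wh(G_t)=WS_t^n\,(hu^n)(G_t)$$
is $\Sc^1$-continuous in $t$, by Lemma \ref{lem:stable}, \ref{F:ideal} and \ref{F:src}. Its trace norm is at most $\|WS_t^n\|_1\sup|hu^n|$. The Riesz--Markov theorem provides a locally finite measure $\nu_{A,W}$ such that, for all these $h$,
\begin{equation}\label{eq:nu}
\int_\R h\,d\nu_{A,W}=\int_0^1\Tr\big(Wh(G_t)\big)\,dt,\qquad\text{and}\qquad
\int_\R|u|^{-n}\,d|\nu_{A,W}|\leq\max_{0\leq t\leq1}\|WS_t^n\|_1.
\end{equation}
This measure is real. Indeed, if $h$ is real with compact support and $P$ is the spectral projection of $G_t$ for that support, then $\Tr(Wh(G_t))=\Tr(PWP\,h(G_t))$, and both $PWP\in\Sc^1$ and $h(G_t)$ are self-adjoint.

\begin{lem}\label{lem:BS}
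For $A,W\in\X$ and $f\in\F_n^1$, the operator $f(G_1)-f(G_0)$ is of trace class, and its trace is $\int_\R f'\,d\nu_{A,W}$.
\end{lem}

\begin{proof}
Put $g:=fu^n$. By \ref{F:FT}, both $g$ and $fu^{n-1}$ have integrable Fourier transforms. Hence so does $g'=f'u^n+nfu^{n-1}$. We split
$$f(G_s)-f(G_t)=\big(g(G_s)-g(G_t)\big)S_t^n+g(G_s)\big(S_s^n-S_t^n\big).$$
For $\psi\in\dom H$, differentiating $e^{i\theta yG_s}e^{i(1-\theta)yG_t}\psi$ in $\theta$ gives Duhamel's formula
$$(e^{iyG_s}-e^{iyG_t})\psi=iy(s-t)\int_0^1e^{i\theta yG_s}We^{i(1-\theta)yG_t}\psi\,d\theta.$$
We integrate this against $\hat g(y)$ to rewrite the first term of the splitting, and use \eqref{eq:tele} for the second. The result is
\begin{align*}
\frac{f(G_s)-f(G_t)}{s-t}={}&\int_\R\int_0^1\widehat{g'}(y)\,e^{i\theta yG_s}\,(WS_t^n)\,e^{i(1-\theta)yG_t}\,d\theta\,dy\\
&-\sum_{l=1}^n(fu^{2n-l})(G_s)\,(S_s^nW)\,S_t^{n+1-l}.
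\end{align*}
The functions $fu^{2n-l}$ are bounded and continuous. By Lemma \ref{lem:stable}, \ref{F:ideal}, \ref{F:src} and dominated convergence, the right-hand side lies in $\Sc^1$ and is $\Sc^1$-continuous in $s$, also at $s=t$.

At $s=t$, \ref{F:cyc} shows that the integral has trace $\Tr(W(g'u^{-n})(G_t))$ and that each of the $n$ summands has trace $\Tr(W(fu^{-1})(G_t))$. Since $g'u^{-n}-nfu^{-1}=f'$, we obtain
$$\frac d{dt}\Tr\big(f(G_t)-f(G_0)\big)=\Tr\big(Wf'(G_t)\big).$$
Integrate over $[0,1]$ and apply \eqref{eq:nu} with $h=f'$.
\end{proof}

\begin{lem}\label{lem:ac}
The measure $\nu_{0,V}$ is absolutely continuous.
\end{lem}

\begin{proof}
Let $\sigma_{A,W}$ be the singular part of $\nu_{A,W}$.

\emph{Additivity.} By Lemma \ref{lem:BS}, the measure $\nu_{0,A+W}-\nu_{0,A}-\nu_{A,W}$ annihilates $f'$ for every $f\in C_c^\infty(\R)$. It is therefore a multiple of Lebesgue measure, and
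\begin{equation}\label{eq:add}
\sigma_{0,A+W}=\sigma_{0,A}+\sigma_{A,W}\qquad(A,W\in\X).
\end{equation}

\emph{Rank one.} Let $W=c\langle\psi,\cdot\,\rangle\psi$ with $\|\psi\|=1$ and $c\in\R\setminus\{0\}$. By \eqref{eq:nu}, $\nu_{A,W}/c$ is the average over $t\in[0,1]$ of the spectral measures of $G_t$ in the state $\psi$. Fix $z$ with $\im z>0$ and put $w:=\langle\psi,(G_0-z)^{-1}\psi\rangle^{-1}$, so that $\im w<0$. The resolvent identity gives $\langle\psi,(G_t-z)^{-1}\psi\rangle=(tc+w)^{-1}$. Hence
$$\int_\R\im\frac1{x-z}\,d|\nu_{A,W}|(x)=|c|\int_0^1\im\frac{1}{tc+w}\,dt\leq\int_\R\im\frac{1}{s+w}\,ds=\pi.$$
For $z=x_0+i\delta$, the integrand on the left is at least $1/(2\delta)$ on $I=[x_0-\delta,x_0+\delta]$. So $|\nu_{A,W}|(I)\leq\pi|I|$ for every such interval, and $\sigma_{A,W}=0$. By \eqref{eq:add}, it follows that $\sigma_{0,F}=0$ for every self-adjoint $F$ of finite rank.

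\emph{Approximation.} Let $P_j$ be the spectral projection of $H$ for $[-j,j]$. The self-adjoint operator $P_jVP_j=P_j(VR^n)(H-i)^nP_j$ is of trace class. Since $P_jVP_jR^p=P_j(VR^p)P_j$, \ref{F:ideal} shows that $P_jVP_j\to V$ in $\X$. As $\|\cdot\|_\X\leq\|\cdot\|_1$, there are also self-adjoint $F_j$ of finite rank with $F_j\to V$ in $\X$.

By \eqref{eq:add} we have $\sigma_{0,V}=\sigma_{F_j,V-F_j}$. Put $A_{j,t}:=F_j+t(V-F_j)$. Then \eqref{eq:nu} and \eqref{eq:stable} give
$$\int_\R|u|^{-n}\,d|\sigma_{0,V}|\leq2\,\|V-F_j\|_\X\,\max_{0\leq t\leq1}\kappa(A_{j,t})(1+\|A_{j,t}\|_\X)^{n-1}.$$
The right-hand side tends to $0$, because $A_{j,t}\to V$ uniformly in $t$ and $\kappa$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence for $k=1$]
Let $\eta_1$ be the density of the real measure $\nu_{0,V}$. Lemma \ref{lem:BS} gives \eqref{eq:trace}. By \eqref{eq:nu}, \eqref{eq:stable} and \eqref{eq:kappa},
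\begin{equation}\label{eq:eta1}
\int_\R|\eta_1|\,|u|^{-n}\,dx\leq2\,\frac{1+b}{1-a}\,\alpha(1+\alpha)^{n-1}\leq2^n\,\frac{1+b}{1-a}\max\{\alpha,\alpha^n\}.
\end{equation}
This implies \eqref{eq:bound1}, and \eqref{eq:boundk} for $k=1$, since $|u(x)|\leq1+|x|$.
\end{proof}

\subsection{Higher order spectral shift functions}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence for $k\geq2$, and uniqueness]
Let $k\geq2$ and $f\in\F_n^k\subseteq\F_n^1$. By Proposition \ref{prop:coeff} and the case $k=1$, the remainder $\Rem_k(f)$ is well defined and of trace class, and
$$\Tr\Rem_k(f)=\int_\R f'\eta_1\,dx-\sum_{m=1}^{k-1}\frac1{m!}\Tr\Big(\frac{d^m}{dt^m}f(H+tV)\Big|_{t=0}\Big).$$
By \eqref{eq:pointwise} we have $|f'|\lesssim N(f)|u|^{-n}$. So \eqref{eq:eta1} and Proposition \ref{prop:coeff} yield
$$|\Tr\Rem_k(f)|\lesssim\Gamma\,\big\|f^{(k)}|u|^{n+k-1}\big\|_{L^2},\qquad\Gamma:=\frac{1+b}{1-a}\max\{\alpha,\alpha^{k\vee n}\}.$$
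For real $f$, the operator $\Rem_k(f)$ is self-adjoint. Hence $f^{(k)}|u|^{n+k-1}\mapsto\Tr\Rem_k(f)$ is a well-defined, bounded, real linear functional on a subspace of the real Hilbert space $L^2(\R)$. By the Riesz representation theorem, it is the inner product with a real function $\zeta$ satisfying $\|\zeta\|_{L^2}\lesssim\Gamma$. Put
$$\eta_k:=|u|^{n+k-1}\zeta.$$
Then \eqref{eq:trace} holds for real $f\in\F_n^k$. It extends to all of $\F_n^k$ by linearity, as this class is closed under complex conjugation. The asserted square integrability holds by construction, and \eqref{eq:boundk} follows from
$$\int_\R|\eta_k|\,|u|^{-n-k}\,dx\leq\|\zeta\|_{L^2}\,\|u^{-1}\|_{L^2}\lesssim\Gamma.$$

Finally, let $k\geq1$. Since $C_c^\infty(\R)\subseteq\F_n^k$, the difference of two locally integrable functions satisfying \eqref{eq:trace} has vanishing $k$-th distributional derivative. It is thus a polynomial of degree less than $k$.
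\end{proof}

\begin{rem}
The argument depends on the terms of $\Rem_k(f)$ being separately of trace class. It does not reprove the theorem of \cite{PSS}, nor its variants \cite[Theorem 4.1]{vNS22} and \cite[Theorem 40]{CvNP}, which treat the single order $k=n$ assuming only $V(H-i)^{-1}\in\Sc^n$.
\end{rem}

\appendix

\section{Differentiation and Taylor series without summability}

Here $H$ is self-adjoint and $V$ is symmetric and relatively $H$-bounded. We now let $a\in[0,\infty)$ denote its $H$-bound, the infimum of the constants $a$ for which \eqref{eq:ab} holds with some $b$. As in \cite{CvNP}, let $\mW_k$ be the space of $f\in C^k(\R)$ such that
$$(fu^p)^{(p)}(x)=\int_\R e^{ixy}\,d\mu_p(y)\qquad(p=0,\ldots,k)$$
for finite complex measures $\mu_p$. For $f\in\mW_k$, $0\leq m\leq k$, $G$ self-adjoint and $K$ bounded, define
$$T_m(G,H,K):=\sum_{p=0}^m(-1)^{m-p}\sum_{j}\int_\R\int_{\Delta_p}e^{is_0yG}K^{j_1}e^{is_1yH}\cdots K^{j_p}e^{is_pyH}K^{j_{p+1}}\,ds\,d\mu_p(y).$$
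The integrals are taken in the strong sense, and $\Delta_p=\{s\in[0,1]^{p+1}:\sum s_l=1\}$ carries the flat measure of mass $1/p!$. The inner sum runs over the $\binom mp$ tuples with $j_1,\ldots,j_p\geq1$, $j_{p+1}\geq0$ and $\sum j_l=m$. In particular,
\begin{equation}\label{eq:Tbound}
\|T_m(G,H,K)\|\leq\|K\|^m\sum_{p=0}^m\binom mp\frac{\|\mu_p\|}{p!}.
\end{equation}
For $K=V(H-i)^{-1}$, the expression $T_m$ is the expansion of the multiple operator integral found in \cite{vNS22} and \cite[Theorem 15]{CvNP}. We take it as a definition, and verify Taylor's formula by testing it on resolvents.

\begin{lem}\label{lem:taylor}
Suppose that $H+V$ is self-adjoint on $\dom H$, and put $K:=V(H-i)^{-1}$. For $k\in\N$ and $f\in\mW_k$,
$$f(H+V)=\sum_{m=0}^{k-1}T_m(H,H,K)+T_k(H+V,H,K).$$
\end{lem}

\begin{proof}
First let $H$ and $H+V$ have finite spectrum, and let $G$ be one of them. By the Hermite--Genocchi formula $g^{[p]}(\lambda_0,\ldots,\lambda_p)=\int_{\Delta_p}g^{(p)}(\sum s_l\lambda_l)\,ds$ for divided differences, the double integral in $T_m$ equals
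$$\sum_{\lambda_0,\ldots,\lambda_p}(fu^p)^{[p]}(\lambda_0,\ldots,\lambda_p)\,E_G(\lambda_0)K^{j_1}E_H(\lambda_1)\cdots K^{j_p}E_H(\lambda_p)K^{j_{p+1}},$$
where $E_G(\lambda)$ and $E_H(\lambda)$ are the eigenprojections. Both sides of the claimed identity thus depend only on the values of $f,\ldots,f^{(k)}$ at finitely many points, and they do so linearly. By uniqueness of partial fractions, no nontrivial linear combination of these values vanishes on all the functions $f(x)=(x-z)^{-1}$, $z\notin\R$. It therefore suffices to treat these functions.

For such $f$, the difference $fu^p-(z-i)^pf$ is a polynomial of degree less than $p$. So $(fu^p)^{[p]}=(-1)^p(z-i)^p\prod_{l=0}^p(\lambda_l-z)^{-1}$, and
$$T_m(G,H,K)=(-1)^m(G-z)^{-1}\big(K+(z-i)K(H-z)^{-1}\big)^m=(G-z)^{-1}\big(-V(H-z)^{-1}\big)^m.$$
The claim is now the iterated resolvent identity.

By \ref{F:src} and dominated convergence, the identity passes from pairs $(H_j,V_j)$ to $(H,V)$ whenever $H_j\to H$ and $V_j\to V$ pointwise on $\dom H$ and $V_j(H_j-i)^{-1}\to K$ strongly. Compressing $H$ and $V$ by finite rank projections that increase to $1$ proves it for all bounded pairs. In general, compress by the spectral projections $P_j$ of $H$ for $[-j,j]$. This gives bounded pairs with $V_j(H_j-i)^{-1}=P_jKP_j$, and the same limit applies.
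\end{proof}

The following contains \cite[Theorems 1, 22 and 24]{CvNP}.

\begin{thm}
For $t\in(-\frac1a,\frac1a)$, put $H_t:=H+tV$, $K_t:=V(H_t-i)^{-1}$ and $D_m(t):=T_m(H_t,H_t,K_t)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $k\in\N$ and $f\in\mW_k$, then $t\mapsto f(H_t)$ is $k$ times strongly differentiable, with $m$-th derivative $m!\,D_m(t)$. The derivatives exist in norm if $f\in\mW_{k+1}$ or if $K_0$ is compact.
\item Let $a<1$ and $f\in\bigcap_k\mW_k$. If $\|\mu_p\|\leq c\,C^pp!$ for all $p$ and $(1+C)\|K_0\|<1$, then $f(H+V)=\sum_{m\geq0}D_m(0)$, with absolute convergence in norm.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Lemma \ref{lem:taylor}, applied to $(H_t,hV)$, gives
$$f(H_{t+h})=\sum_{m=0}^kh^mD_m(t)+h^kr(t,h),\qquad r(t,h):=T_k(H_{t+h},H_t,K_t)-D_k(t).$$
Since $K_t=K_0(1+tK_0)^{-1}$ is norm continuous, \ref{F:src} shows that $r(t,h)\to0$ strongly as $(t,h)\to(t_0,0)$. If $K_0$ is compact, the convergence is in norm by \ref{F:ideal}. It is also in norm if $f\in\mW_{k+1}$, because the lemma then gives $r(t,h)=h\,T_{k+1}(H_{t+h},H_t,K_t)$.

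We conclude as in the classical converse of Taylor's theorem, with $o(\cdot)$ taken in the relevant topology. For fixed $\theta$, expanding $f(H_{t+h+\theta h})$ at $t+h$ and at $t$ yields
$$\sum_{m=0}^kh^m\big(\theta^mD_m(t+h)-(1+\theta)^mD_m(t)\big)=o(h^k).$$
Taking $k+1$ values of $\theta$ shows that each coefficient of this polynomial in $\theta$ is $o(h^k)$, that is,
$$h^mD_m(t+h)-\sum_{l=m}^k\binom lmh^lD_l(t)=o(h^k).$$
For $m<k$, division by $h^{m+1}$ gives $D_m'=(m+1)D_{m+1}$. As $D_0(t)=f(H_t)$, this proves (a).

(b) By \eqref{eq:Tbound}, both $D_m(0)$ and the remainder $T_m(H+V,H,K_0)$ in Lemma \ref{lem:taylor} have norm at most $c\,(1+C)^m\|K_0\|^m$.
\end{proof}

\begin{rem}
The last sentence of \cite[Theorem 2]{CvNP} drops the condition on $\|K_0\|$ when $\|\mu_p\|\leq c\,C^p(p!)^\gamma$ with $\gamma<1$. We omit it because it fails as stated. For $f=u^{-1}$ one has $\mu_p=0$ for all $p\geq1$, yet the Taylor series diverges for the scalars $H=0$, $V=2$.
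\end{rem}

\end{document}
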